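\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\lb}{\overline{\lambda}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\psum}{\sideset{}{'}\sum}

\title{A uniform local limit theorem for the number of absorbed individuals in branching Brownian motion}
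\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\bfseries Summary.} Let $Z_x$ be the number of individuals absorbed at $x>0$ in a supercritical branching Brownian motion whose drift $c$ is at least the critical drift $c_0$. Maillard found the asymptotics of $P(Z_x=n)$ for fixed $x$ and for offspring laws with exponential moments. We give a single equivalent of $P(Z_x=n)$, as $n\to\infty$, which is uniform in $x$ and thus covers small, typical and large values of $Z_x$ at once. Under a mild moment or regularity condition it is uniform over all $x>0$. If $c_0\le c<3c_0/\sqrt8$, it holds for every offspring law with finite mean, uniformly for $x$ bounded away from $0$. An example shows that neither restriction can be removed from the last statement. For larger drifts the equivalent remains true for every law after a change of $n$ by $o(n)$ in one factor. The main tool is a Markov chain which follows the population backwards to its last large jump.
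\par}

\section{Introduction}

Consider a branching Brownian motion started from one individual at the origin. Individuals move as independent Brownian motions with drift $c$, and each is replaced at rate $1$ by a random number of children, distributed as $L$. Write $p_k=P(L=k)$ and $f(s)=E[s^L]$. Throughout, $p_1=0$, $m=E[L]-1\in(0,\infty)$ and $c\ge c_0=\sqrt{2m}$. For these drifts the process dies out when individuals are killed at a point $x>0$, see Kesten \cite{Kes}. We study the number $Z_x$ of individuals killed there.

Let $\lambda\le\lb$ be the roots of $\lambda^2-2c\lambda+c_0^2=0$, and let $d=\lb/\lambda$. Let $\delta$ be the span of $L-1$. The positive values of $Z_x$ lie in $\cN=\{1,1+\delta,1+2\delta,\dots\}$. When $L$ has exponential moments, Maillard \cite[Theorem 1.2]{Mai} proved that for \emph{fixed} $x$, as $n\to\infty$ in $\cN$,
\begin{equation}\label{eq_maillard}
P(Z_x=n)\sim\frac{\delta c_0x\e^{c_0x}}{n^2(\log n)^2}\quad(c=c_0),\qquad
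P(Z_x=n)\sim\mathrm{const}\cdot\frac{\e^{\lb x}-\e^{\lambda x}}{n^{d+1}}\quad(c>c_0).
\end{equation}
For $c=c_0$ he also obtained the tail $P(Z_x>n)$ under a logarithmic moment condition. The question goes back to a conjecture of Aldous on killed branching random walks. After work of Addario-Berry and Broutin \cite{AB} and A\"{\i}d\'ekon \cite{Aid}, that conjecture was settled by A\"{\i}d\'ekon, Hu and Zindy \cite{AHZ}. They found the tail of the number of absorbed individuals for a fixed starting point, assuming a moment of order larger than $d$. Drifts $c<c_0$ are treated in \cite{BBHM,Cor}.

As $x\to\infty$, the variable $Z_x$, suitably normalised, converges to a limit $W$ (Neveu \cite{Nev}), and \eqref{eq_maillard} ceases to be valid. Our first theorem gives a formula that holds for all $x$ simultaneously.

\begin{theorem}\label{th_moment}
Assume $E[L(\log^+L)^2]<\infty$ if $c=c_0$, and $E[L^d]<\infty$ if $c>c_0$. Let $W$ be the almost sure limit of $c_0x\e^{-c_0x}Z_x$ in the first case and of $\e^{-\lambda x}Z_x$ in the second. It has a positive continuous density $g$ on $(0,\infty)$. As $n\to\infty$ in $\cN$, the following holds \emph{uniformly in} $x\in(0,\infty)$.
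\begin{itemize}[label=$-$]
\item If $c=c_0$, then
\[P(Z_x=n)\sim\delta\,\min(c_0x,\log n)\,\e^{-c_0x}\,g\big(\e^{-c_0x}\,n\log n\big).\]
Moreover, $g(t)\sim t^{-2}$ as $t\to\infty$.
\item If $c>c_0$, then
\[P(Z_x=n)\sim\delta\,\big(\e^{-\lambda x}-\e^{-\lb x}\big)\,g\big(\e^{-\lambda x}\,n\big).\]
Moreover, $t^{d+1}g(t)$ has a finite positive limit as $t\to\infty$.
\end{itemize}
\end{theorem}

In particular, \eqref{eq_maillard} holds under these moment conditions, and it holds uniformly as long as the argument of $g$ tends to infinity.

To dispense with moment conditions, we measure sizes by means of the travelling wave. Let $s_0$ be the fixed point of $f$ in $[0,1)$, and let $\phi$ be the decreasing solution of
\begin{equation}\label{eq_wave}
\tfrac12\phi''+c\phi'=f(1-\phi)-(1-\phi),\qquad\phi(-\infty)=1-s_0,\quad\phi(+\infty)=0,
\end{equation}
described in Fact \ref{fact} below. It is determined up to translation. Then $\phi(x)Z_x$ converges almost surely to a limit $W$, and on $\{W>0\}$ the variable $\lambda^{-1}\log W$ has a positive continuous density $h$, of total mass $1-s_0$ (Lemma \ref{lem_W}). With $r_*=2/(1-s_0)$, set
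\[
y(r)=\phi^{-1}\Big(\frac1{\max(r,r_*)}\Big),\qquad r_x=\frac1{\phi(y(r)-x)},\qquad H(r)=\e^{-2cy(r)}.
\]
Informally, $y(r)$ is the distance at which about $r$ individuals are absorbed, and $r_x$ is the number of ancestors needed to produce $r$ absorbed individuals at distance $x$. Define further
\[
M(r)=\sum_{2\le k\le r}\frac{p_k}{kH(k)},\qquad J(r)=\int_r^\infty tH(t)M(t)\,\dd t,
\]
and, for $|\ep|<1$,
\[
\Phi_\ep(x,n)=\frac{\delta}{\lambda n}\,h\big(y(n)-x\big)\left(1-\frac{J((1+\ep)n)}{J(n_x)}\right),\qquad\Phi=\Phi_0.
\]
The functions $\Phi_\ep$ do not depend on the choice of the translate of $\phi$. We call $M$ \emph{regular} if $M(r')\sim M(r)$ whenever $r'\sim r\to\infty$.

\begin{theorem}\label{th_main}
Let $c\ge c_0$, and assume only $m\in(0,\infty)$. Then $J$ is finite, and there is $K\in(0,\infty)$, equal to $2/\lambda$ if $M(\infty)=\infty$, such that
\begin{equation}\label{eq_h_tail}
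h(z)\sim K\phi(z)J(1/\phi(z))\quad\text{as }z\to\infty.
\end{equation}
Let $x_0>0$, and let $n\to\infty$ in $\cN$.
\begin{enumerate}[label=(\roman*)]
\item If $d<2$, that is, if $c<3c_0/\sqrt8$, then $P(Z_x=n)\sim\Phi(x,n)$ uniformly in $x\ge x_0$.
\item If $M$ is regular, then $P(Z_x=n)\sim\Phi(x,n)$ uniformly in $x>0$, whatever the value of $d$.
\item In all cases, for every $\ep\in(0,1)$, all large $n$ and all $x\ge x_0$,
\[(1-\ep)\Phi_{-\ep}(x,n)\le P(Z_x=n)\le(1+\ep)\Phi_\ep(x,n).\]
\end{enumerate}
\end{theorem}

Part (i) includes the critical drift. It is natural to ask whether the conclusion of (ii) holds for every law. It does not, and both restrictions in (i) are needed.

\begin{theorem}\label{th_sharp}
There is an offspring law with finite mean for which the relation $P(Z_x=n)\sim\Phi(x,n)$
\begin{itemize}[nolistsep,label=$-$]
\item fails at every fixed $x>0$, for every $c\ge3c_0/\sqrt8$;
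\item fails to hold uniformly in $x\in(0,1]$, for every $c\ge c_0$.
\end{itemize}
\end{theorem}

\begin{remark}
The moment conditions of Theorem \ref{th_moment} are equivalent to $M(\infty)<\infty$ (Lemma \ref{lem_wave}), which implies regularity. The function $M$ is also regular whenever $P(L>r)$ is regularly varying. Indeed, $H$ is regularly varying, so for $r\le r'\le2r$ the ratio $(M(r')-M(r))/M(r)$ is at most a constant times $P(r<L\le r')/P(r/2<L\le r)$. For irregular $M$ we obtain only the bounds (iii) when $d\ge2$, and we give no equivalent as $x\to0$.
\end{remark}

\begin{remark}
The process $(Z_x)_{x\ge0}$ is a Galton--Watson process in continuous time. In the range where $y(n)-x$ is bounded above, our formula is the continuous-time form of the local limit theorem of Dubuc and Seneta \cite{DS} and of the lower deviation theorem of Fleischmann and Wachtel \cite{FW}. We include a short proof of this part. The main contribution is the range $y(n)-x\to\infty$. For Galton--Watson processes whose offspring tails satisfy regularity conditions, upper \emph{tail} estimates uniform in time are due to Denisov, Korshunov and Wachtel \cite{DKW}. For binary branching and $c=c_0$, the integrated form of the relation $g(t)\sim t^{-2}$ is in Berestycki, Berestycki and Schweinsberg \cite{BBS}.
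\end{remark}

Section \ref{sec_FKPP} recalls the link with the FKPP equation and extracts two convolution identities from it. Section \ref{sec_bulk} deals with small and typical values of $Z_x$. In Section \ref{sec_prelim} we introduce the Markov chain and use it to estimate the transition rates of $Z$. Theorems \ref{th_main}, \ref{th_moment} and \ref{th_sharp} are proved in Sections \ref{sec_main}, \ref{sec_moment} and \ref{sec_sharp}. Two elementary calculations are placed in the appendix.

\section{The FKPP equation}\label{sec_FKPP}

\subsection{Notation and known results}

The letter $C$ denotes finite positive constants, which may change from line to line and may depend on $c$, on the law of $L$ and on $x_0$. We use Karamata's theorems and Potter's bounds for regularly varying functions as found in \cite[Chapter 1]{BGT}. Put
\[F_x(s)=E[s^{Z_x}],\qquad u_n(x)=nP(Z_x=n).\]
All that we need about branching Brownian motion is contained in the following statement, taken from \cite[Section 3 and Lemma 6.1]{Mai}. For binary branching it is due to Neveu \cite{Nev}.

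\begin{fact}\label{fact}
The process $(Z_x)_{x\ge0}$ is a non-explosive continuous-time Galton--Watson process with $Z_0=1$. Write its infinitesimal generating function as $a(s)=\sum_{k\ge0}q_ks^k$, where $q_1=-\alpha$ and $\alpha=\sum_{k\ne1}q_k\in(0,\infty)$. Then $q_k=0$ unless $k\equiv1\pmod\delta$, the function $a$ is strictly convex on $[0,1]$, $a(s_0)=a(1)=0$, $a'(1)=\lambda$, and
\begin{gather}
a(s)a'(s)=2ca(s)+2(s-f(s)),\label{eq_a}\\
\partial_xF_x(s)=a(s)F_x'(s)=a(F_x(s)).\label{eq_kolm}
\end{gather}
There is a decreasing bijection $\phi:\R\to(0,1-s_0)$, unique up to translation, such that
\begin{equation}\label{eq_flow}
\phi'=a(1-\phi),\qquad F_x(1-\phi(z))=1-\phi(z-x).
\end{equation}
It solves \eqref{eq_wave}.
\end{fact}

For $r>1/(1-s_0)$, define
\begin{equation}\label{eq_Lambda}
\Lambda(r)=-ra(1-1/r)=\sum_{k\ge0}q_k\,r\big(1-(1-1/r)^k\big).
\end{equation}
By convexity, $\Lambda$ is positive and increases strictly to $\lambda$. By \eqref{eq_flow}, $-\phi'/\phi=\Lambda(1/\phi)$, and $y'(r)=1/(r\Lambda(r))$ for $r>r_*$. Hence
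\begin{equation}\label{eq_phi_y}
\phi(z-b)\le\e^{\lambda b}\phi(z)\quad(b\ge0),\qquad\log(r'/r)\le\lambda\big(y(r')-y(r)\big)\quad(r'\ge r\ge r_*).
\end{equation}
Both inequalities become asymptotic equalities as $z\to\infty$ with $b$ bounded, respectively as $r\to\infty$. In particular, $H$ is regularly varying with index $-2c/\lambda=-d-1$. For $r\ge r_*$ we also have
\begin{equation}\label{eq_rx}
\log(r/r_x)=\int_0^x\Lambda(r_t)\,\dd t,
\end{equation}
so that $r/r_x$ increases in $r$ and in $x$. Finally,
\begin{equation}\label{eq_scale}
(tr)_x\sim t\,r_x\quad\text{as }r_x\to\infty,\text{ locally uniformly in }t>0,
\end{equation}
because $y((tr)_x)-y(r_x)=y(tr)-y(r)$.

\subsection{Two convolution identities}

For two sequences $v,v'$ and $n\ge2$, set
\[(v\diamond v')(n)=\psum_i v_i\,v'_{n+1-i}.\]
Here and below, the prime means that the sum is over $0\le i\le(n+1)/2$, with weight $1/2$ on the term $i=(n+1)/2$ if there is one. The full convolution at $n+1$ is $(v\diamond v')(n)+(v'\diamond v)(n)$. Comparing the coefficients of $s^n$ in \eqref{eq_a} and in the first equation of \eqref{eq_kolm} gives, for $n\ge2$,
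\begin{align}
(n+1)(q\diamond q)(n)&=2cq_n-2p_n,\label{eq_q}\\
u_n'(x)&=n\,(q\diamond u(x))(n)+n\,(u(x)\diamond q)(n).\label{eq_u}
\end{align}

\begin{lemma}\label{lem_positive}
We have $q_n\ge p_n/(Cn)$ for $n\ge2$, and $q_n>0$ for all large $n\in\cN$.
\end{lemma}
\begin{proof}
Equation \eqref{eq_q} can be written as
\[\Big(\alpha+\frac{2c}{n+1}\Big)q_n=q_0q_{n+1}+\frac12\sum_{i=2}^{n-1}q_iq_{n+1-i}+\frac{2p_n}{n+1}.\]
This gives the first claim. It also shows that $Q=\{k\ge1:q_{k+1}>0\}$ is closed under addition and contains $\{k\ge1:p_{k+1}>0\}$. If $p_0=0$, the latter set has greatest common divisor $\delta$, and the second claim follows. If $p_0>0$, then $q_0>0$. In that case $k+1\in Q$ implies $k\in Q$ for $k\ge1$, so $Q$ contains every positive integer.
\end{proof}

\subsection{The limit variable}

The next lemma is classical; the martingale in its proof is Neveu's.

\begin{lemma}\label{lem_W}
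Almost surely, $\phi(x)Z_x$ converges to a finite limit $W$, and $\{W>0\}$ is the event that $Z$ survives. On this event, $Y=\lambda^{-1}\log W$ is the limit of $y(Z_x)-x$, and it has a positive continuous density $h$. For $z\in\R$,
\begin{equation}\label{eq_laplace}
E[\exp(-\e^{-\lambda z}W)]=1-\phi(z).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq_flow}, $(1-\phi(z+x))^{Z_x}$ is a bounded martingale in $x$. Since $\phi(z+x)/\phi(x)\to\e^{-\lambda z}$, we obtain the convergence and \eqref{eq_laplace}. Letting $z\to\pm\infty$ shows that $W<\infty$ and that $P(W=0)=s_0$, which is the extinction probability of $Z$. As $x=y(1/\phi(x))$ for large $x$, we get $y(Z_x)-x\to Y$ on survival.

Decompose at the first jump of $Z$. This gives $Y=Y'-T$, where $T$ is exponential with rate $\alpha$ and independent of $Y'$, and $\e^{\lambda Y'}$ is a sum of a random number of independent copies of $W$. So $Y$ has the density $h(z)=\alpha E[\e^{-\alpha(Y'-z)};Y'>z]$ on $\R$. Consequently $Y'$ has no finite atom, and $h$ is continuous. The essential suprema of $Y$ and $Y'$ are equal. They are infinite, since the sum has at least two terms with positive probability. Hence $h>0$.
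\end{proof}

\section{Small and typical values}\label{sec_bulk}

Set $\kappa=-a'(s_0)>0$. In this section we prove

\begin{proposition}\label{prop_bulk}
For every $A\in\R$, as $n\to\infty$ in $\cN$,
\[u_n(x)\sim\frac\delta\lambda\,h(y(n)-x)\quad\text{uniformly in }x\ge y(n)-A.\]
Moreover, $\e^{-\kappa z}h(z)$ has a limit $h_*\in(0,\infty)$ as $z\to-\infty$.
\end{proposition}

Let $S$ be the random walk in continuous time which starts at $0$ and jumps by $i-1$ at rate $q_i$, $i\ne1$. Its drift is $\lambda$, and its span is $\delta$ by Lemma \ref{lem_positive}. The process $Z$ is obtained by running $1+S$ at a speed equal to its position, until it hits $0$. The Green function $U(j)=\int_0^\infty P(S_t=j)\,\dd t$ is bounded by $U(0)<\infty$, and
\begin{equation}\label{eq_U}
U(-j)=s_0^jU(0)\quad(j\ge0),\qquad\lim_{j\to\infty}U(\delta j)=\frac\delta\lambda,\qquad\sum_{j\in\mathbb Z}U(j)s^j=-\frac s{a(s)}\quad(s_0<s<1).
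\end{equation}
The first relation holds because downward jumps have size one. The second is the renewal theorem \cite[Section XI.9]{Fel}. The third follows from $E[s^{S_t}]=\e^{ta(s)/s}$.

\begin{proof}[Proof of Proposition \ref{prop_bulk}]
\emph{Step 1: weak convergence.} Let $\omega_n=n\int_0^\infty\Ind_{Z_x=n}\,\dd x$. This is the time spent at $n$ by the stopped walk, so $E[\omega_n^2]\le2U(0)^2$. If $(\cF_x)$ is the filtration of $Z$, then almost surely
\[E[\omega_n\mid\cF_x]=n\int_0^x\Ind_{Z_t=n}\,\dd t+U(n-Z_x)-s_0^{Z_x}U(n)\longrightarrow\frac\delta\lambda\big(1-s_0^{Z_x}\big)=\frac\delta\lambda P(W>0\mid\cF_x).\]
(If $\delta\ge2$, then $s_0=0$ and $Z_x\ge1$.) Thus $\omega_n\to(\delta/\lambda)\Ind_{W>0}$ weakly in $L^2$.

Let $\psi$ be continuous with compact support, and put $\psi(Y)=0$ if $W=0$. By Lemma \ref{lem_W}, the supremum of $|\psi(y(Z_x)-x)-\psi(Y)|$ over $\{x:Z_x=n\}$, taken to be $0$ if this set is empty, tends to $0$ almost surely. The Cauchy--Schwarz inequality now gives
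\begin{equation}\label{eq_weak}
\int_0^\infty\psi(y(n)-x)\,u_n(x)\,\dd x=E[\psi(Y)\omega_n]+o(1)\longrightarrow\frac\delta\lambda\int\psi(z)h(z)\,\dd z.
\end{equation}

\emph{Step 2: monotonicity.} By \eqref{eq_kolm}, $\sum_nu_n(x)s^{n-1}=F_x'(s)=\exp\int_0^xa'(F_t(s))\,\dd t$. The power series $a'(F_t(s))-a'(F_t(0))$ has non-negative coefficients. Hence $u_n(x)/u_1(x)$ is non-decreasing in $x$, a form of the monotone ratio lemma of \cite[Chapter I]{AN}. By convexity, $0\le s_0-F_t(0)\le F_t'(s_0)=\e^{-\kappa t}$. So $\e^{\kappa x}u_1(x)=\exp\int_0^x(a'(F_t(0))+\kappa)\,\dd t$ has a limit $\nu_1\in(0,\infty)$. The function
\[G_n(z)=\nu_1\e^{-\kappa y(n)}\,\frac{u_n(y(n)-z)}{u_1(y(n)-z)},\qquad z\le y(n),\]
is therefore non-increasing, and $G_n(z)=(1+o(1))\e^{-\kappa z}u_n(y(n)-z)$ uniformly in $z\le A$. By \eqref{eq_weak} and monotonicity, $G_n$ converges pointwise to the continuous function $G(z)=(\delta/\lambda)\e^{-\kappa z}h(z)$. In particular, $G$ is non-increasing and $h_*\in(0,\infty]$ exists.

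It remains to show that $h_*<\infty$ and $G_n(-\infty)\to G(-\infty)$. The monotone functions $G_n$ then converge uniformly on $[-\infty,A]$, where $G$ is bounded below, and the proposition follows.

\emph{Step 3: the endpoint.} Since $a(s_0+t)=-\kappa t+O(t^2)$, equation \eqref{eq_flow} gives a constant $B\in(0,\infty)$ such that $1-s_0-\phi(z)\sim B\e^{\kappa z}$ and $-\phi'(z)\sim\kappa B\e^{\kappa z}$ as $z\to-\infty$. Put $\gamma=\kappa/\lambda$. By \eqref{eq_laplace} and monotone convergence,
\begin{equation}\label{eq_B}
B=\lim_{z\to-\infty}\e^{-\kappa z}\int\exp(-\e^{\lambda t})\,h(z+t)\,\dd t=h_*\Gamma(\gamma)/\lambda.
\end{equation}
So $h_*<\infty$. Next, $G_n(-\infty)=\e^{-\kappa y(n)}\nu_n$, where $\nu_n=\lim_x\e^{\kappa x}u_n(x)$. For $s=1-\phi(z)$ we have $F_x'(s)=\phi'(z-x)/\phi'(z)$, and therefore
\[\nu(s):=\sum_{n\ge1}\nu_ns^{n-1}=\frac{\kappa B\e^{\kappa z}}{-a(s)}.\]
Thus $\nu(1-1/r)\sim\gamma Br\e^{\kappa y(r)}$, which is regularly varying with index $1+\gamma$. Karamata's Tauberian theorem yields
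\begin{equation}\label{eq_karamata}
\sum_{k\le n}\nu_k\sim\frac{\gamma B}{\Gamma(2+\gamma)}\,n\e^{\kappa y(n)}.
\end{equation}
Logarithmic differentiation gives $s\nu'(s)/\nu(s)=-(\kappa+a'(s))s/a(s)$. By \eqref{eq_U}, this equals $\sum_k\theta_ks^k$ with $\theta_k=\kappa U(k)+\sum_{i\ge1}iq_iU(k+1-i)$. These coefficients are bounded. They vanish for $k\le0$, since $\kappa+a'(s_0)=0$, and they tend to $\delta(1+\gamma)$ along multiples of $\delta$. In the resulting identity
\[(n-1)\nu_n=\sum_{k=1}^{n-1}\theta_k\nu_{n-k},\]
any fixed number of terms is negligible compared with \eqref{eq_karamata}. Hence $n\nu_n\sim\delta(1+\gamma)\sum_{k\le n}\nu_k$ along $\cN$. With \eqref{eq_B} and \eqref{eq_karamata}, this gives $\e^{-\kappa y(n)}\nu_n\to\delta B/\Gamma(\gamma)=\delta h_*/\lambda$, as required.
\end{proof}

\section{Preliminaries for the proof of Theorem \ref{th_main}}\label{sec_prelim}

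The operator $v\mapsto n(q\diamond v)(n)$ occurs in both \eqref{eq_q} and \eqref{eq_u}. It generates a killed Markov chain, which one may think of as following $Z$ backwards until a jump that doubles the population is met. Both equations can thus be solved by Feynman--Kac formulae with non-negative terms. The key point is that, on the scale $y$, the chain moves at unit speed up to an error which is small over its whole lifetime. This requires nothing more than $\sum_kkq_k<\infty$.

\subsection{A descending Markov chain}

Write $n(q\diamond v)(n)=\cG v(n)-V(n)v_n$, where
\[\cG v(n)=n\psum_{i\ne1}q_i\,(v_{n+1-i}-v_n),\qquad V(n)=-n\psum_iq_i.\]
Errors will be measured by
\[\eta(n)=\frac1n\sum_{i\ne1}q_i\min(i+1,n)^2.\]
Since $\sum_iq_i=0$ and $\sum_iiq_i<\infty$, we have
\begin{equation}\label{eq_eta}
0\le V(n)\le4\eta(n),\qquad\frac\alpha n\le\eta(n),\qquad\sum_n\frac{\eta(n)}n\le C\sum_{i\ne1}(i+1)q_i<\infty.
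\end{equation}
Let $N$ be a large integer. Under $\bP_n$, $n>N$, let $X$ be the chain with generator $\cG$, started at $n$ and stopped at $\tau=\inf\{t:X_t\le N\}$. Note that $X_\tau>N/2$, and that $X$ stays in $\cN$ if $n\in\cN$. For $j>N$, set
\[\ell_j=j\int_0^\tau\Ind_{X_t=j}\,\dd t.\]
The next lemma is a renewal theorem for an asymptotically homogeneous chain; see \cite{Kor} for general results of this type.

\begin{lemma}\label{lem_renewal}
There are $N_0$, $C$ and $\varrho\in(0,1)$ such that, for $N\ge N_0$, $\tau$ is almost surely finite and:
\begin{enumerate}[nolistsep,label=(\alph*)]
\item $\bE_n[\ell_j^2]^{1/2}\le C\varrho^{(j-n)_+}$ for all $n,j>N$;
\item $\bE_n[\ell_j]\to\delta/\lambda$ as $j-N\to\infty$ and $n-j\to\infty$, with $j,n\in\cN$;
\item the law of $N-X_\tau$ under $\bP_n$ converges in total variation as $N\to\infty$ and $n-N\to\infty$, with $N,n\in\cN$.
\end{enumerate}
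\end{lemma}
\begin{proof}
Slow $X$ down by the factor $k$ when it is at $k$. For the resulting chain $\widetilde X$, $\ell_j$ is simply the time spent at $j$. We construct $\widetilde X$ from $S$. When $\widetilde X=k$ and $S$ jumps by $i-1$, the chain makes the opposite jump if $i<(k+1)/2$, does so with probability $1/2$ if $i=(k+1)/2$, and otherwise does not move.

Choose $i_0$ so large that the walk $S^0$, which keeps only the jumps of $S$ with $i\le i_0$, has positive drift. Take $N_0\ge2\max(i_0,r_*)$. Then $\widetilde X_t\le n-S^0_t$ until the chain is stopped, so it is stopped after finitely many jumps. The walk $S^0$ spends a finite expected time below any given level, and it reaches $-k$ with probability at most $\varrho^{2k}$, for some $\varrho\in(0,1)$. So $j$ is visited with probability at most $\varrho^{2(j-n)_+}$. Given a visit, $\ell_j$ is exponential with mean at most $C$. This proves (a).

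Fix a positive multiple $k$ of $\delta$, and start from $j+k$. After the last time at which $S^0\le k$, neither $\widetilde X$ nor $j+k-S$ visits $j$. For a given path of $S$, these two processes agree up to that time once $j-N$ is large. Moreover, $\ell_j$ is at most the time spent by $S^0$ in $(-\infty,k]$. By dominated convergence, $\bE_{j+k}[\ell_j]\to U(k)$ as $j-N\to\infty$.

Now let $D$ be a positive integer and $n>j+2D$. By (a), the probability that the chain, on first entering $(-\infty,j+2D]$, jumps over $(j+D,j+2D]$ is at most
\begin{equation}\label{eq_over}
\sum_{k>j+2D}\bE_n[\ell_k]\sum_{i>k-j-D}q_i\le C\sum_{i>D}iq_i.
\end{equation}
Apply the Markov property at this entrance time, pass to the limit, and then let $D\to\infty$. In view of \eqref{eq_U}, this gives (b).

For (c), start from $N+k$. By the same coupling, $N-X_\tau$ converges in law, as $N\to\infty$, to the overshoot of $S$ on first entering $[k,\infty)$. The ascending ladder heights of $S$ have finite mean and span $\delta$. By the renewal theorem, the law of the overshoot thus converges as $k\to\infty$ along multiples of $\delta$. We conclude by \eqref{eq_over} with $j=N$. On the integers, convergence in law is convergence in total variation.
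\end{proof}

Define
\[R_t=y(X_t)+t-y(n),\qquad A_t=\int_0^t\eta(X_s)\,\dd s,\qquad\Delta=A_\tau+\sup_{t\le\tau}|R_t|.\]

\begin{lemma}\label{lem_Delta}
For every $\theta>0$ there is $N(\theta)$ such that
\[\bP_n(\Delta\ge b)\le4\e^{-\theta b}\quad\text{for all }b\ge0\text{ and }n>N\ge N(\theta).\]
In particular, for every fixed $C$, $\e^{C\Delta}\to1$ in $L^2(\bP_n)$ as $N\to\infty$, uniformly in $n>N$.
\end{lemma}
\begin{proof}
The derivative of $r\Lambda(r)$ is $2\Lambda(r)-a'(1-1/r)$, which is bounded. So $y''(r)=O(r^{-2})$. For $n>N_0$ and $0\le i\le(n+1)/2$, this gives
\[y(n+1-i)-y(n)=-\frac{i-1}{n\Lambda(n)}+O\Big(\frac{(i-1)^2}{n^2}\Big).\]
By \eqref{eq_Lambda}, $\Lambda(n)=\sum_{i\ne1}q_i\,n[(1-1/n)-(1-1/n)^i]$. The factor multiplying $q_i$ equals $i-1+O(i^2/n)$, and it lies in $[0,n]$ for $i\ge2$. Hence
\[\Lambda(n)=\psum_{i\ne1}(i-1)q_i+O(\eta(n)).\]
It follows that $\cG y(n)=-1+O(\eta(n))$. The jumps of $y(X)$ are bounded, and the sum of their squares weighted by their rates is $O(\eta(n))$. A Taylor expansion therefore provides a constant $C_\theta$ such that
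\[\e^{\mp2\theta y(n)}\,\cG\e^{\pm2\theta y}(n)\le\mp2\theta+2\theta C_\theta\,\eta(n).\]
So the two processes $\exp(2\theta(\pm R_t-C_\theta A_t))$, stopped at $\tau$, are non-negative supermartingales. Each of them reaches $\e^{\theta b}$ with probability at most $\e^{-\theta b}$. Thus
\[\bP_n(\Delta\ge b)\le2\e^{-\theta b}+\bP_n\big((1+C_\theta)A_\tau\ge b/2\big).\]
By Lemma \ref{lem_renewal}(a) and \eqref{eq_eta}, $\sup_n\bE_n[A_\tau]\le\ep_N:=C\sum_{j>N}\eta(j)/j\to0$. The Markov property then gives $\bE_n[A_\tau^k]\le k!\,\ep_N^k$ (Khas'minskii's argument), so $\bE_n[\exp(A_\tau/(2\ep_N))]\le2$. The last probability is therefore at most $2\e^{-\theta b}$ when $N$ is large.
\end{proof}

\subsection{The transition rates}

Write $b_j=p_j/(jH(j))$ for the jumps of $M$, and $n^\pm=n\pm(\log n)^2$.

\begin{proposition}\label{prop_rates}
There is $K\in(0,\infty)$, equal to $2/\lambda$ if $M(\infty)=\infty$, such that as $n\to\infty$ in $\cN$,
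\[(\delta K-o(1))M(n^-)\le\frac{q_n}{H(n)}\le(\delta K+o(1))M(n^-)+C\big(M(n^+)-M(n^-)\big).\]
\end{proposition}
\begin{proof}
With $\widehat V(n)=V(n)+2cn/(n+1)$, equation \eqref{eq_q} reads $\cG q(n)-\widehat V(n)q_n=-2np_n/(n+1)$. Since $q$ is bounded and $\widehat V\ge0$, Dynkin's formula gives
\[q_n=\bE_n\Big[\e^{-\int_0^\tau\widehat V(X_s)\dd s}\,q_{X_\tau}\Big]+\bE_n\int_0^\tau\e^{-\int_0^t\widehat V(X_s)\dd s}\,\frac{2X_t\,p_{X_t}}{X_t+1}\,\dd t.\]
By \eqref{eq_eta}, $\widehat V=2c+O(\eta)$. Hence $\exp(-\int_0^t\widehat V(X_s)\dd s)=\e^{O(\Delta)}H(n)/H(X_t)$ for $t\le\tau$. With $\widetilde q_n=q_n/H(n)$, we obtain
\begin{equation}\label{eq_FKq}
\widetilde q_n=\bE_n\big[\e^{O(\Delta)}\,\widetilde q_{X_\tau}\big]+\sum_{j>N}\frac{2j}{j+1}\,b_j\,\bE_n\big[\e^{O(\Delta)}\ell_j\big],
\end{equation}
where the implied constants do not depend on $N$, $n$ or $j$. By Lemmas \ref{lem_renewal} and \ref{lem_Delta} and the Cauchy--Schwarz inequality, the last expectation is at most $C\varrho^{(j-n)_+}$ for large $N$. It differs from $\bE_n[\ell_j]$ by a quantity which tends to $0$ as $N\to\infty$, uniformly in $n$ and $j$.

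Suppose $M(\infty)=\infty$. Given $\ep>0$, fix $N$ and then $D$ so large that the coefficient of $b_j$ in \eqref{eq_FKq} is within $\ep$ of $2\delta/\lambda$ for $j\in\cN\cap[N+D,n-D]$. The first term of \eqref{eq_FKq} and the terms with $j<N+D$ are bounded, hence $o(M(n^-))$. The terms with $n^-<j\le n^+$ add up to at most $C(M(n^+)-M(n^-))$. Those with $j>n^+$ add up to $o(1)$, since $b_j$ grows at most polynomially. All terms are non-negative, so the claim follows with $K=2/\lambda$.

Suppose $M(\infty)<\infty$. Apply \eqref{eq_FKq} with one large $N$. Together with Lemma \ref{lem_positive}, it shows that $\widetilde q_n$ is bounded and bounded away from $0$ for large $n\in\cN$. Applying \eqref{eq_FKq} again, we get
\[\sup_{n>N}\big|\widetilde q_n-\bE_n[\widetilde q_{X_\tau}]\big|\to0\quad\text{as }N\to\infty.\]
By Lemma \ref{lem_renewal}(c), $(\widetilde q_n)_{n\in\cN}$ is thus a Cauchy sequence. We define $K$ by writing its limit as $\delta KM(\infty)$.
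\end{proof}

Put $I(r,r')=\int_r^{r'}tH(t)M(t)\,\dd t$ for $r'\ge r$, and $I(r,r')=0$ otherwise. On summing Proposition \ref{prop_rates}, the last term there is absorbed by a small change of the upper limit. The calculation is given in Section \ref{sec_sum}.

\begin{corollary}\label{cor_sum}
As $r\to\infty$, uniformly in $r'\ge r$,
\[(K-o(1))\,I\big(r,r'-(\log r')^4\big)\le\sum_{r<k\le r'}kq_k\le(K+o(1))\,I\big(r,r'+(\log r')^4\big).\]
In particular, $J$ is finite, $\sum_{k>r}kq_k\sim KJ(r)$, and $r^2H(r)M(r)\le CI(r,2r)\to0$.
\end{corollary}

\subsection{Truncated means}

Let $T_x(r)=\sum_{i\le r}u_i(x)=E[Z_x;Z_x\le r]$.

\begin{lemma}\label{lem_T}
For $0\le x\le x'$ and $i\ge1$, we have $u_i(x)\le\e^{\alpha(x'-x)}u_i(x')$. For $r\ge r_*$, we have $T_x(r)\le Cr/r_x$. For fixed $t>0$, we have $T_x(tr)\sim r/r_x$ whenever $x$ and $r$ vary so that $r_x\to\infty$.
\end{lemma}
\begin{proof}
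The first claim holds because $Z$ stays at $1$ up to time $x'-x$ with probability $\e^{-\alpha(x'-x)}$. The second follows from
\[1/r_x=E[1-(1-1/r)^{Z_x}]\ge(1-\e^{-1})T_x(r)/r.\]
By \eqref{eq_kolm}, $F_x'(1-1/r)=r\Lambda(r_x)/(r_x\Lambda(r))$. With \eqref{eq_scale}, this shows that $F_x'(\e^{-\theta/r})\sim r/r_x$ for every $\theta>0$ as $r_x\to\infty$. Consider the measure which gives mass $u_i(x)r_x/r$ to the point $(i-1)/r$, for each $i\ge1$. Its Laplace transform tends to $1$ on $(0,\infty)$. By the continuity theorem \cite[Section XIII.1]{Fel}, its distribution function tends to $1$ at every $t>0$.
\end{proof}

\section{Proof of Theorem \ref{th_main}}\label{sec_main}

Uniform statements will be proved along arbitrary sequences of pairs $(x,n)$ with $n\to\infty$ in $\cN$. We write $z=y(n)-x$, so that $n_x=1/\phi(z)$. Proposition \ref{prop_bulk} covers the case where $z$ is bounded above. Until the final proof of this section, we therefore assume that $z\to\infty$.

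The plan is to express $u_n(x)$ as a weighted sum of the numbers $kq_k$, where $k$ is the size of the last large jump of $Z$. The weights turn out to be nearly constant between $n_x$ and $n$ and small elsewhere, except in a layer around $n$. We call a sequence $w$ an \emph{admissible width} for this layer if
\[(\log n)^5\le w=o(n),\qquad w_x\to\infty,\qquad w/w_x\sim n/n_x.\]
Admissible widths always exist: by \eqref{eq_scale}, one can take $w=tn$ with $t\to0$ slowly enough.

From now on, $N=\lfloor1/\phi(z/2)\rfloor$. Then $N\to\infty$ and $N=o(n_x)$, and Lemma \ref{lem_Delta} eventually applies with any given $\theta$. By \eqref{eq_u} and Dynkin's formula,
\begin{equation}\label{eq_FKu}
u_n(x)=\mathcal E+\bE_n\int_0^{x\wedge\tau}\e^{-\int_0^tV(X_s)\dd s}\,X_t\,\big(u(x-t)\diamond q\big)(X_t)\,\dd t,
\end{equation}
where $0\le\mathcal E\le\bE_n[u_{X_\tau}(x-\tau);\tau\le x]$. We have used that $u_j(0)=0$ for $j\ge2$. To justify the formula, stop the chain also when it reaches $j$, and let $j\to\infty$. The additional boundary term is at most $j\varrho^{2(j-n)}$, because $u_j\le j$ and upward jumps have size one.

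On $\{\tau\le x\}$ we have $R_\tau\le y(N)+x-y(n)\le-z/2$. Moreover, $u_j(t)\le j\min(1,\alpha t)$ for $j\ge2$, and $N\le n_x\le C\e^{\lambda z}$. So Lemma \ref{lem_Delta} gives, for every $\theta>0$,
\begin{equation}\label{eq_boundary}
\bP_n(\tau\le x)=O(n_x^{-\theta}),\qquad\mathcal E=O\big(\min(1,x)\,n_x^{-\theta}\big).
\end{equation}
Collecting the coefficient of $q_k$ in \eqref{eq_FKu}, we get
\begin{equation}\label{eq_kernel}
\frac{\lambda n_x}\delta\big(u_n(x)-\mathcal E\big)=\sum_{k\in\cN,\ k>N/2}\chi(k)\,kq_k,
\end{equation}
where, with weight $1/2$ on the term $i=k$,
\begin{equation}\label{eq_chi}
\chi(k)=\frac{\lambda n_x}{\delta k}\sum_{i=1}^k\bE_n\int_0^{x\wedge\tau}\e^{-\int_0^tV(X_s)\dd s}\,u_i(x-t)\,X_t\,\Ind_{X_t=k+i-1}\,\dd t.
\end{equation}

\begin{lemma}\label{lem_chi}
Let $w$ be admissible, $\theta>0$ and $\ep_0\in(0,1)$. The following hold uniformly in $k\in\cN$, $k>N/2$.
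\begin{enumerate}[nolistsep,label=(\alph*)]
\item $\chi(k)=O\big(\varrho^{(k-n)_+}\min(1,(k/n_x)^\theta)\big)$.
\item $\chi(k)\to0$ for $k\le(1-\ep_0)n_x$.
\item $\chi(k)\to1$ for $(1+\ep_0)n_x\le k\le n-w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma=y(k)-z=y(k)-y(n_x)$. We have $x-t=y(X_t)-z-R_t$. So there is a constant $C_1$ such that, wherever the integrand in \eqref{eq_chi} is non-zero,
\begin{equation}\label{eq_time}
|x-t-\sigma|\le\Delta+C_1i/k.
\end{equation}
Put $C_2=1+C_1$. Consider the contribution to $\chi(k)$ of the event $\{b\le\Delta<b+1\}$, where $b\ge0$. It vanishes unless $\sigma':=\sigma+b+C_2\ge0$. In that case, Lemma \ref{lem_T} and \eqref{eq_phi_y} give
\[u_i(x-t)\le C\e^{2\alpha b}u_i(\sigma'),\qquad T_{\sigma'}(k)\le Ck\,\phi(z-b-C_2)\le C\e^{\lambda b}k/n_x.\]
By Lemma \ref{lem_renewal}(a), $\bE_n[\ell_{k+i-1};\Delta\ge b]\le C\varrho^{(k-n)_+}\bP_n(\Delta\ge b)^{1/2}$. The contribution is therefore at most
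\begin{equation}\label{eq_slice}
C\varrho^{(k-n)_+}\,\e^{(2\alpha+\lambda)b}\,\bP_n(\Delta\ge b)^{1/2}\,\Ind_{b\ge-\sigma-C_2}.
\end{equation}
Sum over $b=0,1,2,\dots$, and use Lemma \ref{lem_Delta} with a large exponent. Since $-\lambda\sigma\ge\log(n_x/k)$ for $k\le n_x$, this proves (a).

Fix $\ep\in(0,1/2)$ with $\lambda C_2\ep<\log(1+\ep_0)$. Summing \eqref{eq_slice} over $b=\ep,\ep+1,\dots$ shows that $\{\Delta\ge\ep\}$ contributes $o(1)$ to $\chi(k)$. On $\{\Delta<\ep\}$, the terms with $i>\ep k$ vanish if $\sigma+C_2<0$. Otherwise they contribute at most
\[C\,\frac{n_x}k\big(T_{\sigma+C_2}(k)-T_{\sigma+C_2}(\ep k)\big).\]
This is $o(1)$ by Lemma \ref{lem_T}, because $k_{\sigma+C_2}=1/\phi(z-C_2)$ is of order $n_x$. We are left with the terms $i\le\ep k$ on $\{\Delta<\ep\}$. For these, \eqref{eq_time} gives $\sigma_-\le x-t\le\sigma_+$, where $\sigma_\pm=\sigma\pm C_2\ep$. In case (b) we have $\sigma_+<0$, so these terms vanish.

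In case (c) we have $\sigma_->0$. The bound \eqref{eq_time} holds at every visit to $k+i-1$ before $\tau$. So on $\{\Delta<\ep\}$ all these visits take place before time $x$. On the same event, $\int_0^\tau V(X_s)\dd s\le4\ep$. By the first claim of Lemma \ref{lem_T},
\[\e^{-C\ep}\chi_-\le\chi(k)\le\e^{C\ep}\chi_++o(1),\qquad\text{where }\chi_\pm=\frac{\lambda n_x}{\delta k}\sum_{i\le\ep k}u_i(\sigma_\pm)\,\bE_n[\ell_{k+i-1};\Delta<\ep].\]
The expectations here are bounded. By Lemmas \ref{lem_renewal} and \ref{lem_Delta}, they tend to $\delta/\lambda$ uniformly over $i\in\cN$ with $i\le r:=\min(\ep k,(n-k)/2)$. We claim that
\begin{equation}\label{eq_claim}
T_{\sigma_\pm}(r)\sim T_{\sigma_\pm}(\ep k)\sim\e^{\pm\lambda C_2\ep}\,k/n_x.
\end{equation}
The second relation is Lemma \ref{lem_T}. The first is trivial if $k\le n/2$, since then $r=\ep k$. If $k>n/2$, then $\sigma_\pm=x+O(1)$, and so $w_{\sigma_\pm}/w_x\sim n_{\sigma_\pm}/n_x$. By admissibility and Lemma \ref{lem_T},
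\[T_{\sigma_\pm}(w/2)\sim w/w_{\sigma_\pm}\sim n/n_{\sigma_\pm}\sim T_{\sigma_\pm}(n).\]
As $w/2\le r\le\ep k\le n$, this proves \eqref{eq_claim}. Hence $\chi_\pm\to\e^{\pm\lambda C_2\ep}$, and (c) follows on letting $\ep\to0$.
\end{proof}

Suppose now that $x\ge x_0$. By \eqref{eq_rx}, there is $\ep_1\in(0,1)$, depending on $x_0$, such that eventually $n\ge(1+3\ep_1)n_x$. Set
\[M_1=M((1+\ep_1)n_x),\qquad\Theta=n_x^2H(n_x)M_1.\]
Since $M$ is non-decreasing, Proposition \ref{prop_rates} shows that eventually
\begin{equation}\label{eq_Theta}
\Theta\le CI\big(n_x,(1+2\ep_1)n_x\big),\qquad q_k\le CH(k)M_1\quad\text{for }2\le k\le(1+\ep_1/2)n_x.
\end{equation}
The following estimate is the central step of the proof.

\begin{proposition}\label{prop_master}
If $z\to\infty$, $x\ge x_0$ and $w$ is admissible, then
\[(1-o(1))\,I(n_x,n-2w)\le\frac{\lambda n_x}{\delta K}\,u_n(x)\le(1+o(1))\,I(n_x,n)+C\,I(n-w,n+2w).\]
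\end{proposition}
\begin{proof}
Eventually $n_x^{-d}\le\Theta\le CI(n_x,n-2w)$. So errors of size $o(\Theta)$ can be ignored, and $n_x\mathcal E$ is one of them by \eqref{eq_boundary}. Fix $\ep\in(0,\ep_1/2)$, and split the sum \eqref{eq_kernel} into four ranges.

For $k\le(1+\ep)n_x$, we have $\chi(k)kq_k\le C\Theta/n_x$, by \eqref{eq_Theta}, Potter's bounds and Lemma \ref{lem_chi}(a) with $\theta=d+1$. By Lemma \ref{lem_chi}(b), this improves to $o(\Theta/n_x)$ for $\ep n_x\le k\le(1-\ep)n_x$. This range thus contributes at most $(C\ep+o(1))\Theta$.

By Lemma \ref{lem_chi}(c) and Corollary \ref{cor_sum}, the contribution of $(1+\ep)n_x<k\le n-w$ lies between $(K-o(1))I((1+\ep)n_x,n-2w)$ and $(K+o(1))I(n_x,n)$. Note that $I(n_x,(1+\ep)n_x)\le C\ep\Theta$.

By Lemma \ref{lem_chi}(a) and Corollary \ref{cor_sum}, the range $n-w<k\le n+w$ contributes at most $CI(n-w,n+2w)$. The range $k>n+w$ contributes $O(\varrho^w)=o(\Theta)$. Letting $\ep\to0$ finishes the proof.
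\end{proof}

When $d<2$, the layer can be chosen so thin that it is negligible for every offspring law.

\begin{lemma}\label{lem_width}
If $d<2$, $z\to\infty$ and $x\ge x_0$, then $w=nI(n_x,n)$ is admissible.
\end{lemma}
\begin{proof}
Write $I=I(n_x,n)$, and fix $\beta\in(d-1,1)$. We have $I\le J(n_x)\to0$. On the other hand, $r^2H(r)$ is regularly varying with index $1-d>-\beta$, so eventually $I\ge\Theta/C\ge n_x^{-\beta}$. Hence $n^{1-\beta}\le w=o(n)$. Since $r/r_x$ increases in $r$, also $w_x\ge In_x\ge n_x^{1-\beta}\to\infty$. It remains to show that
\begin{equation}\label{eq_logratio}
\log\frac{n/n_x}{w/w_x}=\int_w^n\big(\Lambda(r)-\Lambda(r_x)\big)\,y'(r)\,\dd r
\end{equation}
tends to $0$.

In \eqref{eq_Lambda}, the terms $k=0,1$ do not depend on $r$. For $k\ge2$, the factor multiplying $q_k$ lies between $(k-k^2/r)_+$ and $\min(k,r)$. For $r\in[w,n]$ we have $r_x\ge In_x$, and therefore
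\[0\le\Lambda(r)-\Lambda(r_x)\le\sum_{k\ge2}q_k\min\Big(r,k,\frac{k^2}{In_x}\Big)\le r\sum_{k>n/2}q_k+I^{-\beta}\sum_{2\le k\le n/2}kq_k\min\big(1,(k/n_x)^\beta\big).\]
In the last sum, the terms with $k>n_x$ give at most $CI$, by Corollary \ref{cor_sum}. The terms with $k\le n_x$ give at most $C\Theta\le CI$, by \eqref{eq_Theta} and Karamata's theorem, since $k^{1+\beta}H(k)$ has index $\beta-d>-1$. As $y'(r)\le C/r$, the quantity \eqref{eq_logratio} is at most
\[Cn\sum_{k>n/2}q_k+CI^{1-\beta}\log(1/I),\]
which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
The function $J$ is finite by Corollary \ref{cor_sum}. To prove \eqref{eq_h_tail}, take any sequence $z\to\infty$. For each of its terms choose $n\in\cN$, and put $x=y(n)-z$. If the $n$ are chosen large enough, then $x\ge1$, $J(n/2)=o(J(1/\phi(z)))$, and $u_n(x)\sim(\delta/\lambda)h(z)$ by Proposition \ref{prop_bulk}. Proposition \ref{prop_master} gives $u_n(x)\sim(\delta K/\lambda)\phi(z)J(1/\phi(z))$, and \eqref{eq_h_tail} follows.

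Now take any sequence $(x,n)$ with $n\to\infty$ in $\cN$. Passing to a subsequence, we may assume that $z$ is bounded above or that $z\to\infty$. In the first case $n_x$ is bounded, so the last factor of $\Phi_\ep$ tends to $1$, and all three assertions follow from Proposition \ref{prop_bulk}. In the second case, \eqref{eq_h_tail} gives
\begin{equation}\label{eq_Phi}
\Phi_\ep(x,n)=(1+o(1))\,\frac{\delta K}{\lambda nn_x}\,\big(J(n_x)-J((1+\ep)n)\big),
\end{equation}
and we compare this with Proposition \ref{prop_master}.

\emph{Part (i).} Take $w$ from Lemma \ref{lem_width}. By the last assertion of Corollary \ref{cor_sum},
\[I(n-2w,n+2w)=o(w/n)=o(I(n_x,n)).\]
Both bounds in Proposition \ref{prop_master} are thus equivalent to $I(n_x,n)$.

\emph{Part (iii).} Take any admissible $w$. The lower bound follows from $n-2w\ge(1-\ep)n$. For the upper bound, monotonicity of $M$ gives
\[I(n-w,n+2w)\le CwnH(n)M(n+2w)=o\big(I(n+2w,(1+\ep)n)\big).\]

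\emph{Part (ii).} Regularity implies $M((1+\ep)r)\le2M(r)$ for some $\ep>0$ and all large $r$. Hence $M(2r)\le CM(r)$ for large $r$. If $x$ is bounded away from $0$, then for any admissible $w$,
\[I(n-2w,n+2w)=o\big(n^2H(n)M(n)\big)=o(I(n_x,n)),\]
and we conclude as in (i).

The remaining case is $x\to0$. By Proposition \ref{prop_rates}, $q_k\sim\delta KH(k)M(k)$ along $\cN$. So for large $j,k\in\cN$ we have $q_k/q_j\le C\max(k/j,j/k)^C$, and $q_k\sim q_j$ if $k\sim j$. Since $u_1(t)\ge\e^{-\alpha t}$ and $\sum_iu_i(t)=\e^{\lambda t}$, it follows that
\[(u(t)\diamond q)(j)=(1+O(x))\,q_j\qquad\text{for }t\le x\text{ and }j\in\cN,\ j>N.\]
By \eqref{eq_phi_y}, $|\log(X_t/n)|\le\lambda(\Delta+x)$ for $t\le x\wedge\tau$. Uniformly in such $t$, the ratio $X_tq_{X_t}/(nq_n)$ therefore tends to $1$ in probability and is at most $C\e^{C\Delta}$. Now \eqref{eq_FKu}, \eqref{eq_boundary} and Lemma \ref{lem_Delta} give $P(Z_x=n)\sim xq_n$. On the other hand, $n-n_x\sim\lambda xn$ by \eqref{eq_rx}. So \eqref{eq_Phi} gives $\Phi(x,n)\sim\delta KxH(n)M(n)\sim xq_n$.
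\end{proof}

\section{Proof of Theorem \ref{th_moment}}\label{sec_moment}

By Lemma \ref{lem_wave}, $M(\infty)<\infty$, and we can choose the translate of $\phi$ so that, as $z\to\infty$,
\[\phi(z)\sim c_0z\e^{-c_0z}\quad(c=c_0),\qquad\phi(z)\sim\e^{-\lambda z}\quad(c>c_0).\]
The variable $W$ of the theorem is then that of Lemma \ref{lem_W}, and $h(z)=\lambda\e^{\lambda z}g(\e^{\lambda z})$. Since $M$ is regular, Theorem \ref{th_main}(ii) applies. It remains to evaluate $\Phi$.

The substitution $r=1/\phi(t)$ shows that, as $z=y(n)-x\to\infty$, uniformly in $x>0$,
\[J(n_x)-J(n)\sim\lambda M(\infty)\int_z^{z+x}\frac{\e^{-2ct}}{\phi(t)^2}\,\dd t,\qquad J(1/\phi(z))\sim\lambda M(\infty)\int_z^\infty\frac{\e^{-2ct}}{\phi(t)^2}\,\dd t.\]
The integrand is equivalent to $(c_0t)^{-2}$ if $c=c_0$, and to $\e^{-(\lb-\lambda)t}$ if $c>c_0$. In the critical case, the ratio of the two integrals is equivalent to $x/(z+x)=x/y(n)\le1$, and $c_0y(n)\sim\log n$. Therefore
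\begin{equation}\label{eq_factor}
1-\frac{J(n)}{J(n_x)}\sim\begin{cases}\min(1,c_0x/\log n),&c=c_0,\\1-\e^{-(\lb-\lambda)x},&c>c_0.\end{cases}
\end{equation}
If $z$ stays bounded above as $n\to\infty$, both sides tend to $1$. So \eqref{eq_factor} holds uniformly in $x>0$.

The same estimate of $J$, inserted in \eqref{eq_h_tail}, shows in both cases that $\e^{\lb z}h(z)$ has a finite positive limit as $z\to\infty$. This means that $g(t)\sim K't^{-d-1}$ for some $K'\in(0,\infty)$. If $c=c_0$, it follows that $1-E[\e^{-\theta W}]\sim K'\theta\log(1/\theta)$ as $\theta\to0$. Comparison with \eqref{eq_laplace} gives $K'=1$.

The function $h$ is continuous and positive, and it is asymptotic to an exponential at $+\infty$ and, by Proposition \ref{prop_bulk}, at $-\infty$. Hence $\log h$ is uniformly continuous on $\R$. We have $\e^{\lambda y(n)}\sim n\log n$ if $c=c_0$, and $\e^{\lambda y(n)}\sim n$ if $c>c_0$. Thus $h(y(n)-x)\sim\lambda tg(t)$ uniformly in $x$, where $t=\e^{-c_0x}n\log n$, respectively $t=\e^{-\lambda x}n$. Inserting this and \eqref{eq_factor} in the definition of $\Phi$ proves the theorem.\qed

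\section{Proof of Theorem \ref{th_sharp}}\label{sec_sharp}

For $j\ge1$, define $l_j$ by $\log_2l_j=4^{j^2}$, and let $P(L=l_j)=2^{-j}/l_j$. Put the remaining mass at $2$. Then $m\in(0,\infty)$ and $\delta=1$. Let $c\ge c_0$, and let $n=l_j$ with $j\to\infty$.

By \eqref{eq_Lambda} and Corollary \ref{cor_sum},
\[\lambda-\Lambda(n)\ge\frac12\sum_{k>2n}kq_k\ge\frac{I(2n,3n)}C\ge\frac{n^2H(n)b_n}C=\frac{2^{-j}}C.\]
So $-rH'(r)/H(r)=2c/\Lambda(r)\ge d+1+2^{-j}/C$ for $l_{j-1}\le r\le n$. Since $M(n-)=M(l_{j-1})\le1/H(l_{j-1})$, we obtain
\begin{equation}\label{eq_small}
H(n)M(n-)\le(l_{j-1}/n)^{d+1+2^{-j}/C}=o\big(2^{-j}n^{-d-1}\big).
\end{equation}
The last step holds because $j+\log l_{j-1}=o(2^{-j}\log l_j)$. On the other hand, $q_n\ge2^{-j}n^{-2}/C$ by Lemma \ref{lem_positive}.

Fix $x>0$, and let constants depend on $x$. Considering only the paths of $Z$ with a single jump, we get
\[P(Z_x=n)\ge q_n\int_0^x\e^{-\alpha t-\alpha n(x-t)}\,\dd t\ge2^{-j}n^{-3}/C.\]
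By \eqref{eq_Phi}, $\Phi(x,n)\le CH(n)M(n-)$. If $d\ge2$, then \eqref{eq_small} shows that $P(Z_x=n)/\Phi(x,n)\to\infty$. This proves the first assertion.

For the second, fix $n$ and let $x\to0$. Then $P(Z_x=n)/x\to q_n$ and $(n-n_x)/x\to n\Lambda(n)$. Using \eqref{eq_h_tail}, we find as $j\to\infty$ that
\[\lim_{x\to0}\frac{P(Z_x=n)}{\Phi(x,n)}\sim\frac{q_n}{\delta KH(n)M(n-)}.\]
By \eqref{eq_small}, this tends to infinity for every $d\ge1$.\qed

\appendix
\section{Appendix}

\subsection{Proof of Corollary \ref{cor_sum}}\label{sec_sum}

Let $k$ run over $\cN\cap(r,r']$. Since $M$ is non-decreasing and $H$ is regularly varying,
\[(1-o(1))\,I\big((k-\delta)^-,k^-\big)\le\delta kH(k)M(k^-)\le(1+o(1))\,I(k,k+\delta).\]
Summing over $k$ gives the stated bounds for the main term in Proposition \ref{prop_rates}. The remaining term is non-negative and appears only in the upper bound. Its sum is a constant times
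\[\sum_kkH(k)\big(M(k^+)-M(k^-)\big)=\sum_jb_j\sum_{k:\,k^-<j\le k^+}kH(k).\]
Put $\bar\jmath=\max(j,r)$. If the inner sum is non-empty, then $\bar\jmath\le r'+(\log r')^2$, and all its indices $k$ are within $O((\log\bar\jmath)^2)$ of $\bar\jmath$. So the inner sum is
\[O\big(\bar\jmath H(\bar\jmath)(\log\bar\jmath)^2\big)=o(1)\int_{\bar\jmath}^{\bar\jmath+(\log\bar\jmath)^3}tH(t)\,\dd t.\]
Multiply by $b_j$, sum over these $j$, and exchange sum and integral. The result is at most $o(1)\,I(r,r'+(\log r')^4)$. This proves the two inequalities. Letting $r'\to\infty$ and using $\sum_kkq_k<\infty$ gives the other assertions.\qed

\subsection{The travelling wave under moment conditions}

The asymptotics of $\phi$ in the next lemma are known, see Kyprianou \cite{Kyp} and Yang and Ren \cite{YR}. We give a short proof in our setting.

\begin{lemma}\label{lem_wave}
Under the moment conditions of Theorem \ref{th_moment}, $\e^{\lambda z}\phi(z)$ (if $c>c_0$) or $\e^{c_0z}\phi(z)/z$ (if $c=c_0$) has a finite positive limit as $z\to\infty$. These moment conditions hold if and only if $M(\infty)<\infty$.
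\end{lemma}
\begin{proof}
Let $v(z)=\e^{\lambda z}\phi(z)$. Then $v'=(\lambda-\Lambda(1/\phi))v>0$, and \eqref{eq_wave} becomes
\[v''+(\lb-\lambda)v'=\xi v,\qquad\xi=2\,\frac{f(1-\phi)-1+(m+1)\phi}\phi.\]
We have $0\le\xi\le2E[L\min(1,L\phi)]$, and $\phi(z)\le C\e^{-\lambda z/2}$ for $z\ge0$. Hence, for $k=1,2$, the integral $\int_0^\infty(1+z)^{k-1}\xi(z)\,\dd z$ is finite whenever $E[L(\log^+L)^k]<\infty$.

If $c>c_0$, the logarithmic derivative of $v'+(\lb-\lambda)v$ is at most $\xi/(\lb-\lambda)$. So under the moment condition, the increasing function $v$ is bounded. If $c=c_0$, then $v'$ is non-decreasing, and $v(z)\le C(1+z)v'(z)$ for $z\ge0$. Thus $v''/v'\le C(1+z)\xi$, and under the moment condition $v'$ is bounded. This proves the first claim.

For large $j$ we have $b_j=p_j\,j^d\,v(y(j))^{d+1}$, and $y(j)\sim\lambda^{-1}\log j$. So the moment conditions imply $M(\infty)<\infty$. The converse holds because, for any law and $z\ge0$, we have $v(z)\ge v(0)$, and $v(z)\ge v'(0)z$ if $c=c_0$.
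\end{proof}

\end{document}
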